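\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Setting}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\lw}{lw}

\begin{document}

\title[Seshadri constants on degenerations]
{Seshadri constants on degenerations of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20, 14J26; Secondary 14D06}
\keywords{Seshadri constants, del Pezzo surfaces, $\mathbb{Q}$-Gorenstein smoothings, T-singularities}

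\begin{abstract}
We compute the anticanonical Seshadri constant at a very general point of every normal $\mathbb{Q}$-Gorenstein degeneration of a del Pezzo surface with ample anticanonical divisor, whatever its singularities. It is the smaller of the value on the smooth fibre and the least degree of a ruling. We then determine the degenerations with quotient singularities on which the constant does not drop. This settles a problem of Sano in the remaining degrees $1$, $2$ and $3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this note are defined over $\mathbb{C}$.

Our subject is the following invariant of Demailly \cite{Dem}.

\begin{defn}
Let $L$ be a nef $\mathbb{Q}$-Cartier divisor on a projective surface $X$ and $x\in X$ a smooth point. The {\em Seshadri constant} of $L$ at $x$ is
\[
\varepsilon(L,x):=\inf_{C\ni x}\frac{L\cdot C}{\mult_x C},
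\]
where $C$ runs over the irreducible curves through $x$. This function of $x$ attains its maximum at very general points \cite[Example 5.1.11]{Laz}. We write $\varepsilon_{\gen}(L)$ for the maximum.
\end{defn}

Broustet \cite{Br} computed it for the anticanonical divisor of a smooth del Pezzo surface, and Sano \cite[Section 4.5]{Sano} showed that Du Val singularities make no difference.

\begin{fact}\label{duval}
Let $X$ be a del Pezzo surface of degree $d$ with at most Du Val singularities. Then $\varepsilon_{\gen}(-K_X)=\varepsilon_d$, where
\[
\varepsilon_1=1,\quad \varepsilon_2=\tfrac43,\quad \varepsilon_3=\tfrac32,\quad
\varepsilon_4=\cdots=\varepsilon_8=2,\quad \varepsilon_9=3 .
\]
\end{fact}

\begin{defn}
A normal projective surface $X$ is a {\em degeneration of degree $d$} if it is the special fibre of a flat projective family $\mathcal{X}\to T$ over a smooth curve such that $-K_{\mathcal{X}/T}$ is $\mathbb{Q}$-Cartier and relatively ample, and the other fibres are smooth del Pezzo surfaces of degree $d$.
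\end{defn}

Degenerations form an unbounded class, already for $d=9$ \cite{Man,HP}. Every Wahl singularity occurs when $d\le4$ \cite{UZ}. There are also degenerations with strictly log canonical points \cite{Pro} and with points that are not log canonical \cite{CU}.

Semicontinuity gives $\varepsilon_{\gen}(-K_X)\le\varepsilon_d$. Sano \cite[Problem 5.3]{Sano} asked which degenerations with quotient singularities give equality, and answered the question for $d\ge4$. Liu and Zhuang \cite{LZ} classified the $n$-dimensional klt Fano varieties with Seshadri constant at least $n$; see also \cite{Zh}. For surfaces their classification again concerns the values $2$ and $3$, so it does not reach $d\le3$.

Our first result gives the value of the constant on every degeneration. Let $w(X)$ be the least anticanonical degree of a fibre of a $\mathbb{P}^1$-fibration on the minimal resolution of $X$, with $w(\mathbb{P}^2)=\infty$.

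\begin{thm}\label{mainintro}
Let $X$ be a degeneration of degree $d$. Then
\[
\varepsilon_{\gen}(-K_X)=\min\{\varepsilon_d,\ w(X)\}.
\]
\end{thm}

So a ruling is the only possible cause of a drop. Theorem \ref{main} shows how to find this ruling from $|{-}K_X|$. For comparison, Sano's formula \cite[Theorem 3.3]{Sano} treats all polarisations of a rational surface with an anticanonical pencil, but it is a minimum over many classes whose multiplicity at $x$ may be large. The general criterion of Hwang and Keum \cite{HK} produces a fibration only when $\varepsilon_{\gen}(L)^2<\frac34L^2$.

Our second result completes the answer to Sano's problem. The {\em index} of a point is the local Cartier index of $K_X$. (The precise statement is Theorem \ref{classif}.)

\begin{thm}\label{classifintro}
Let $X$ be a non-Gorenstein degeneration of degree $d$ with quotient singularities.
\begin{enumerate}
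\item[(i)] For $d=3$, we have $\varepsilon_{\gen}(-K_X)=3/2$ if and only if all indices are at most $2$, or $X$ is of one explicit type with a point of index $4$.
\item[(ii)] For $d=2$, we have $\varepsilon_{\gen}(-K_X)=4/3$ if and only if $|{-}K_X|$ is not composed with a pencil and either all indices are at most $3$, or $X$ is of one of nine explicit types with a point of index $6$ or $9$.
\item[(iii)] For $d=1$, we have $\varepsilon_{\gen}(-K_X)=1$ if and only if the fibres of some ruling join the two ends of the exceptional chain of a non-Gorenstein point. Every index occurs.
\end{enumerate}
\end{thm}

We treat only the anticanonical polarisation. The larger problem of computing all Seshadri constants on rational surfaces without an anticanonical pencil is not solved here. Irrational values appear there, already on the blow-up of $\mathbb{P}^2$ at nine very general points \cite{LU}.

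\subsection*{The contents of this note}
Section \ref{state} states the formula in its explicit form, with two corollaries.

Section \ref{prfmain} contains the proof. A singularity that is not Du Val forces a fixed part in the anticanonical system of the resolution. On a rational surface the moving part then defines a ruling or a map onto a surface of minimal degree (\ref{moving}). This lets us identify the components of a very singular pluri-anticanonical divisor (\ref{finalred}).

Section \ref{ldpstate} states the classification and constructs the special surfaces, and Section \ref{ldp} proves it. Rulings on the minimal resolution were used to study degenerations by Manetti \cite{Man}, and the chains of Section \ref{ldp} are close to the marked Wahl chains of Urz\'ua and Z\'u\~niga \cite{UZ}.

\section{Notation}\label{notation}

Numerical equivalence is written $\equiv$. A {\em ruling} of a smooth projective surface is a morphism onto a curve with general fibre $\mathbb{P}^1$. We denote a ruling and its general fibre by the same letter $F$, and the fibre through a general point $x$ by $F_x$. For a blow-up at a point $p$, possibly infinitely near, $E_p$ is the total transform of the exceptional curve. A chain of smooth rational curves with self-intersections $-b_1,\ldots,-b_r$ is written $[b_1,\ldots,b_r]$.

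\section{An explicit formula on a degeneration}\label{state}

\begin{set}\label{setting}
Let $X$ be a normal projective surface such that $-K_X$ is $\mathbb{Q}$-Cartier and ample. Let $\nu\colon Y\to X$ be the minimal resolution. Write
\[
L:=\nu^*(-K_X)=-K_Y-\Delta,\qquad d:=L^2,\qquad h:=\dim|{-}K_X| .
\]
Here $\Delta$ is effective and $\nu$-exceptional. We assume that $h\ge1$ and that $X$ has a singularity which is not Du Val, that is, $\Delta\ne0$. For a prime divisor $G\subset Y$, its log discrepancy $A(G)$ is $1$ minus its coefficient in $\Delta$. Let
\[
|{-}K_Y|=|M|+Z
\]
be the decomposition into the moving part and the fixed part.

Since $-K_Y$ is big and $Y\not\simeq\mathbb{P}^2$, the surface $Y$ has a ruling. Every ruling satisfies $L\cdot F=2-\Delta\cdot F$, so
\begin{equation}\label{upper}
\varepsilon_{\gen}(-K_X)=\varepsilon_{\gen}(L)\le w(X):=\min_F L\cdot F\le2 .
\end{equation}
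\end{set}

\begin{thm}\label{main}
In Setting \ref{setting}, assume that $X$ is a degeneration or that $h\ge3$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Either $|M|$ is composed with a ruling $F$, or $Y$ is irrational with ruling $F$. In this case $\varepsilon_{\gen}(L)=w(X)=L\cdot F$.
\item[(ii)] We have $h\ge3$, and $|M|$ defines a birational morphism onto a surface of degree $h-1$ in $\mathbb{P}^h$. In this case $\varepsilon_{\gen}(L)=w(X)$. The value is $2$ if the image is the Veronese surface. Otherwise it is
\[
\min_F\,(1+A(G_F)),
\]
where $F$ runs over the one or two rulings of the image by lines, and $G_F$ is the unique component of $Z$ which meets $F$.
\item[(iii)] We have $h=d=2$, and $|M|$ defines a birational morphism $\rho\colon Y\to\mathbb{P}^2$. In this case
\[
\varepsilon_{\gen}(L)=\min\{\tfrac43,\ w(X)\}=\min\bigl\{\tfrac43,\ \min_F\,(1+A(G_F))\bigr\},
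\]
where $F$ runs over the pencils of lines through the points of $\mathbb{P}^2$ blown up by $\rho$, and $G_F$ is as in {\rm (ii)}.
\end{enumerate}
\end{thm}

\begin{cor}\label{gtone}
Let $X$ be a non-Gorenstein degeneration of degree $d\ge3$ with quotient singularities, and let $n$ be the largest index of a point of $X$. Then case {\rm (ii)} holds and $\varepsilon_{\gen}(-K_X)\ge1+1/n$.
\end{cor}

\begin{cor}\label{toric}
Let $X$ be a toric degeneration of degree $d$, and let $\lw(X)$ be the lattice width of the polygon of $-K_X$. Then $\varepsilon_{\gen}(-K_X)=\min\{\varepsilon_d,\lw(X)\}$.
\end{cor}

\section{Proof of Theorem \ref{main}}\label{prfmain}

\subsection{First reduction}\label{reduction1}

All our estimates come from the following standard remark.

\begin{lem}\label{bezout}
Let $D\equiv kL$ be an effective $\mathbb{Q}$-divisor passing through $x\in Y$, and let $C_1,\ldots,C_s$ be its components through $x$. Then
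\[
\min\left\{\frac{\mult_xD}{k},\ \min_i\frac{L\cdot C_i}{\mult_xC_i}\right\}
\le\varepsilon(L,x)\le\frac{kd}{\mult_xD}.
\]
\end{lem}

\begin{proof}
Any other irreducible curve $C$ through $x$ satisfies $kL\cdot C=D\cdot C\ge\mult_xD\cdot\mult_xC$. This gives the first inequality. The second follows from $L\cdot D\ge\varepsilon(L,x)\mult_xD$.
\end{proof}

For $k\ge1$, the map $D\mapsto\nu^*D+k\Delta$ identifies $|{-}kK_X|$ with $|{-}kK_Y|$. Hence
\begin{equation}\label{contains}
D\ge k\Delta\quad\text{and}\quad D-k\Delta\equiv kL\qquad\text{for all }D\in|{-}kK_Y| .
\end{equation}
In particular,
\begin{equation}\label{LM}
Z\ge\Delta,\qquad L\equiv M+(Z-\Delta),\qquad L\cdot M\le d .
\end{equation}

\begin{lem}\label{sections}
If $X$ is a degeneration of degree $d$, then $K_X^2=d$ and
\[
h^0(X,-kK_X)\ge\frac{k(k+1)}2d+1\qquad(k\ge1).
\]
In particular $h\ge d$. Moreover $\varepsilon_{\gen}(-K_X)\le\varepsilon_d$.
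\end{lem}

\begin{proof}
The number $K^2$ is constant in the family. The reflexive sheaf $\mathcal{O}_{\mathcal{X}}(-kK_{\mathcal{X}/T})$ is flat over $T$. Its restriction to $X$ is torsion free and agrees with $\mathcal{O}_X(-kK_X)$ on the smooth locus, so it is a subsheaf of $\mathcal{O}_X(-kK_X)$. Semicontinuity and Riemann--Roch on a smooth fibre give the bound on $h^0$.

For $d\ge4$ the last assertion follows from Fact \ref{duval} and (\ref{upper}). For $d=1,2,3$, take $(k,m)=(1,1),(2,3),(1,2)$ respectively. Counting conditions gives a member of $|{-}kK_X|$ with multiplicity at least $m$ at any smooth point, and Lemma \ref{bezout} gives the bound $kd/m=\varepsilon_d$.
\end{proof}

\subsection{The moving part of the anticanonical system}\label{moving}

The next lemma is a simple instance of the theory of anticanonical rational surfaces; compare \cite{Har}.

\begin{lem}\label{structure}
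In Setting \ref{setting}, suppose that $Y$ is rational. Then one of the following holds.
\begin{enumerate}
\item[(P)] $M\sim hF$ for a ruling $F$.
\item[(B)] $h\ge2$, $M^2=h-1$, $M\cdot Z=2$, and $|M|$ defines a birational morphism onto a surface of degree $h-1$ in $\mathbb{P}^h$.
\end{enumerate}
If $X$ is a degeneration, then $h=d$ in case {\rm (B)}.
\end{lem}

\begin{proof}
Let $C$ be a component of a general member of $|M|$. Since $q(Y)=0$, Bertini's theorem shows that either $M\sim C$, or $\dim|C|=1$ and $M\sim hC$. The divisor $-(K_Y+C)$ is effective and nonzero, because $Z\ne0$. Hence $p_a(C)=h^0(K_Y+C)=0$ and $C\simeq\mathbb{P}^1$. The sequence
\[
0\to\mathcal{O}_Y\to\mathcal{O}_Y(C)\to\mathcal{O}_C(C)\to0
\]
shows that $|C|$ is free of dimension $C^2+1$.

If $C^2=0$, we are in case (P). Otherwise $M\sim C$ and $M^2=h-1$. A nondegenerate surface in $\mathbb{P}^h$ has degree at least $h-1$, so the morphism is birational. Adjunction gives $M\cdot Z=-M\cdot(K_Y+M)=2$.

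Suppose that $X$ is a degeneration in case (B) and $h>d$. Then $M^2\ge L^2\ge L\cdot M$, so $L\equiv M$ by the Hodge index theorem. This is impossible, since $(K_Y+L)\cdot L=0$ while $(K_Y+M)\cdot M=-2$.
\end{proof}

\subsection{Final reduction}\label{finalred}

We now prove Theorem \ref{main} when $Y$ is rational. Let $x\in Y$ be a very general point.

\medskip

\noindent{\bf Case (P).}
Apply Lemma \ref{bezout} to $hF_x+Z-\Delta\equiv L$. We get
\[
\varepsilon(L,x)\ge\min\{h,\ L\cdot F\}.
\]
If $h\ge3$, then $L\cdot F\le2<h$. If $X$ is a degeneration, then $hL\cdot F\le d\le h$, so
\begin{equation}\label{pencilone}
L\cdot F\le1 .
\end{equation}
In both cases $\varepsilon(L,x)\ge L\cdot F$. Together with (\ref{upper}), this proves (i).

\medskip

\noindent{\bf Case (B) with $h\ge3$.}
By del Pezzo's theorem \cite{EH}, the image of $Y$ is the Veronese surface or a rational normal scroll $S(a,b)$ with $0\le a\le b$ and $a+b=h-1$. The morphism factors through the minimal resolution of the image. In each case we find a member of $|M|$ which equals $F_x+F'_x$ near $x$, for rulings $F$ and $F'$ that may coincide.

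For the quadric $S(1,1)$, take the two lines through $x$. For any other scroll we have $b\ge2$, and $M$ is the pull-back of the sum of a minimal section and $b$ fibres. Let exactly two of these fibres be $F_x$. For the Veronese surface, $Y\to\mathbb{P}^2$ blows up some point $p$, and we take twice the line through $p$ and $x$.

Adding $Z-\Delta$ and applying Lemma \ref{bezout}, we obtain
\[
\varepsilon(L,x)\ge\min\{2,\ L\cdot F,\ L\cdot F'\}\ge w(X).
\]
Equality holds throughout by (\ref{upper}). In the Veronese case $L\cdot F\ge M\cdot F=2$. In the other cases $M\cdot F=1$, so $Z\cdot F=1$, and (\ref{LM}) gives
\begin{equation}\label{linedegree}
L\cdot F=1+A(G_F).
\end{equation}
This proves (ii).

\medskip

\noindent{\bf Case (B) with $h=2$.}
Here $X$ is a degeneration of degree $2$, and $M$ is the pull-back of a line by $\rho\colon Y\to\mathbb{P}^2$. Put
\[
w_0:=\min_pL\cdot(M-E_p)\ge w(X),
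\]
where $p\in\mathbb{P}^2$ runs over the points blown up by $\rho$. By Lemma \ref{sections}, some $D\in|{-}2K_Y|$ has multiplicity at least $3$ at $x$. Let $C$ be a component of $D$ through $x$. It appears in $D-2\Delta$ with coefficient at least $1$, and it is not a component of $Z$. By (\ref{contains}) and (\ref{LM}),
\[
\deg\rho(C)=M\cdot C\le2L\cdot M\le4,\qquad L\cdot C\ge\deg\rho(C).
\]
If $\rho(C)$ is not a line, then $\mult_xC\le\deg\rho(C)-1$, so $L\cdot C/\mult_xC\ge4/3$. If it is a line, then $C\sim M$ or $C\sim M-E_p$ because $x$ is general, so $L\cdot C\ge w_0$. Lemma \ref{bezout} applied to $D-2\Delta$ now gives
\[
\varepsilon(L,x)\ge\min\{\tfrac43,\ w_0\}\ge\min\{\tfrac43,\ w(X)\}.
\]
Equality holds by (\ref{upper}) and Lemma \ref{sections}. Since (\ref{linedegree}) applies to $F=M-E_p$, this proves (iii).

\subsection{The case of an irrational surface}

Suppose that $Y$ is ruled over a curve $B$ of positive genus, with fibre $F$. If $M\cdot F=0$, then $|M|$ comes from a linear system of dimension $h$ on $B$. Some member contains $hF_x$, and the argument of case (P) applies.

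Suppose that $M\cdot F>0$. Let $C$ be a horizontal component of a general member of $|M|$. It is nef and $p_a(C)\ge1$, so
\[
0\le(K_Y+C)\cdot C=-Z\cdot C-(M-C)\cdot C\le0 .
\]
Thus $C$ is a smooth elliptic curve, \'etale over $B$, and $Z\cdot C=(M-C)\cdot C=0$. It follows that $\Delta\cdot C=0$ and $C^2=-K_Y\cdot C=L\cdot C>0$. The components of a general member of $|M|$ are nef, so $M\sim C$ by the Hodge index theorem.

If $C\cdot F=2$, the preimage of $C$ in $Y\times_BC$ consists of two disjoint curves of positive self-intersection, which is impossible. Hence $C\cdot F=1$, and $Z$ contains a section $\Sigma$. This is an elliptic curve disjoint from $C$, so $-K_Y\cdot\Sigma=\Sigma^2<0$. From
\[
0\le L\cdot\Sigma=\Sigma^2-\Delta\cdot\Sigma\le A(\Sigma)\Sigma^2
\]
we get $A(\Sigma)\le0$, and therefore $L\cdot F\le1$. On the other hand, Lemma \ref{bezout} applied to $C+Z-\Delta$ at a point of $C$ gives $\varepsilon_{\gen}(L)\ge1$. By (\ref{upper}) we have $\varepsilon_{\gen}(L)=L\cdot F$. This completes the proof of Theorem \ref{main}. \qed

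\begin{proof}[Proof of Theorem \ref{mainintro}]
If $X$ has at most Du Val singularities, then $w(X)\ge\varepsilon_d$ and Fact \ref{duval} applies. Otherwise combine Theorem \ref{main} and Lemma \ref{sections}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gtone}]
The surface $Y$ is rational and the coefficients of $\Delta$ are less than $1$. Suppose that case (P) holds. Then $\Delta\cdot F\ge1$ by (\ref{pencilone}), while $Z\cdot F=2$. So every horizontal component $\Sigma$ of $Z$ has multiplicity $1$ in $Z$, and
\[
-hF\cdot\Sigma=(K_Y+Z)\cdot\Sigma\ge(K_Y+\Sigma)\cdot\Sigma\ge-2 .
\]
This contradicts $h\ge3$. Hence (ii) holds. Finally, $A(G)\ge1/n$ for every curve $G\subset Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toric}]
The degree of a general orbit closure of a one-dimensional subtorus is the width of the polygon in the corresponding direction. The general fibres of a ruling of $Y$ are such orbit closures. Hence $\varepsilon_{\gen}(-K_X)\le\lw(X)\le w(X)$, and Theorem \ref{mainintro} applies.
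\end{proof}

\subsection{Examples}

\begin{eg}\label{conic}
Blow up eight points on a smooth plane conic and contract the resulting $(-4)$-curve. This gives a degeneration of degree $2$ in case (iii); see Remark \ref{special}. We have $\varepsilon_{\gen}(-K_X)=4/3$ and $w(X)=3/2$. So the term $4/3$ in (iii) is needed.
\end{eg}

\begin{eg}
Let $a\le b\le c$ satisfy $a^2+b^2+c^2=3abc$. Then $X=\mathbb{P}(a^2,b^2,c^2)$ is a degeneration of degree $9$ \cite{HP}. The curves $x_0^{b^2}=\lambda x_1^{a^2}$ have anticanonical degree $3ab/c$, so
\[
1<\varepsilon_{\gen}(-K_X)\le\frac{3ab}{c}.
\]
The right side tends to $1$ as $a\to\infty$. Thus the lower bound $1$ implied by Corollary \ref{gtone} is the best one that is independent of the index.
\end{eg}

\section{Characterization of degenerations with the generic Seshadri constant}\label{ldpstate}

We turn to the following question.

\begin{prob}[{\cite[Problem 5.3]{Sano}}]\label{equal}
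Which degenerations $X$ of degree $d$ with quotient singularities satisfy $\varepsilon_{\gen}(-K_X)=\varepsilon_d$?
\end{prob}

A del Pezzo surface with quotient singularities is a degeneration exactly when it has only T-singularities \cite{KSB,HP}. These are the Du Val points and the points $\frac1{kn^2}(1,kna-1)$ with $0<a<n$ and $\gcd(a,n)=1$. The latter have index $n$, and we call their exceptional chains {\em T-chains}.

The Gorenstein case of Problem \ref{equal} is Fact \ref{duval}, and the case $d\ge4$ is \cite[Theorem 5.5]{Sano}. Here are the other cases.

\begin{thm}\label{classif}
Let $X$ be a non-Gorenstein degeneration of degree $d\le3$ with quotient singularities. The equality $\varepsilon_{\gen}(-K_X)=\varepsilon_d$ holds exactly in the following cases. The types $W$ are defined in Remark \ref{special}.
\begin{enumerate}
\item[(I)] $d=3$, and either every point has index at most $2$, or $X$ is of type $W_4$.
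\item[(II)] $d=2$, the system $|{-}K_X|$ is not composed with a pencil, and one of the following holds.
\begin{enumerate}
\item[(a)] Every point has index at most $3$.
\item[(b)] $X$ is of type $W_6(k)$ with $0\le k\le1$, or of type $W_9(k)$ with $0\le k\le6$.
\end{enumerate}
\item[(III)] $d=1$, and $Y$ has a T-chain $G_1+\cdots+G_r$ and a ruling $F$ such that $F+G_1+\cdots+G_r$ is a cycle of curves.
\end{enumerate}
The indices $n\ge2$ which occur are $2,4$ in {\rm (I)}, are $2,3,6,9$ in {\rm (II)}, and are arbitrary in {\rm (III)}.
\end{thm}

\begin{rem}\label{special}
We construct the surfaces in the theorem. Suppose that a rational surface $Y$ has an anticanonical cycle $M+Z$, where $M$ is a smooth rational curve with $M^2=d-1\ge0$. Suppose that $Z$ is a sequence of T-chains joined by single $(-1)$-curves. Give the curves of the T-chains their log discrepancies $A$, and put $A=1$ on the joining curves. Assume that the two neighbours of each joining curve have $A$-values with sum greater than $1$.

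By Lemma \ref{Tchain}\,(i), the divisor $L=M+\sum_{G\subset Z}A(G)G$ is nef and $L^2=d$. It is trivial exactly on the T-chains and on the $(-2)$-curves disjoint from the cycle. The base point free theorem gives a contraction of these curves onto a degeneration of degree $d$. If $d\ge2$, Lemma \ref{structure} shows that $|M|$ is the moving part of $|{-}K_Y|$.

An {\em interior} blow-up is one at a smooth point of the cycle; the centres may be infinitely near. A {\em corner} blow-up is one at a node of the cycle, and its exceptional curve is added to the cycle.

\smallskip

\noindent{\em Type $W_4$.} On $\mathbb{F}_2$, take two fibres $\ell_1,\ell_2$, the negative section $S$, and a section $M$ disjoint from $S$. Make two interior blow-ups on $\ell_1$ and six on $\ell_2$. Then $Z=[2,2,6]$ and $d=3$. The non-Gorenstein point is $\frac1{16}(1,3)$.

\smallskip

\noindent{\em Types $W_6(k)$ and $W_9(k)$.} Start with a triangle $M+\ell_1+\ell_2$ in $\mathbb{P}^2$, and put $G_0=\ell_2$ and $H_0=\ell_1$.
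\begin{enumerate}
\item For $j=1,2,3$, blow up $\ell_1\cap G_{j-1}$ and call the new curve $G_j$.
\item For $j=1,\ldots,k$, blow up $G_3\cap H_{j-1}$ and call the new curve $H_j$. If $k\ge1$, blow up $H_{k-1}\cap H_k$ as well.
\item For $W_6(k)$, make $1-k$ interior blow-ups on $G_3$ and eight on $\ell_2$. For $W_9(k)$, make $6-k$ on $G_3$ and three on $\ell_2$.
\end{enumerate}
Here $d=2$. The chain $H_k,G_3,G_2,G_1,G_0$ is $[2,2,2,2,8]$ or $[2,7,2,2,3]$, and gives a point $\frac1{36}(1,5)$ or $\frac1{81}(1,35)$. If $k\ge1$, the chain $H_0,\ldots,H_{k-1}$ gives a further point $\frac1{4k}(1,2k-1)$.

\smallskip

\noindent{\em The other indices.} For $d=3$ and index $2$, blow up six points on a smooth hyperplane section of a smooth quadric. For $d=2$ and index $2$, use Example \ref{conic}. For $d=2$ and index $3$, blow up three points on $\ell_1\subset\mathbb{P}^2$ and six on $\ell_2$. One more interior blow-up on $M$ in the last two examples gives case (III) with index $2$ or $3$.

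For case (III) with index $n\ge4$, start with the toric boundary of $\mathbb{P}^1\times\mathbb{P}^1$, made of two fibres $M,F_0$ and two sections $S_1,S_2$. Make $n-4$ successive corner blow-ups on $S_2$ over the point $S_2\cap F_0$. Ten interior blow-ups then turn $Z$ into the chain $[2,\ldots,2,n+2]$ of length $n-1$, which gives the point $\frac1{n^2}(1,n-1)$.
\end{rem}

\section{Proof of Theorem \ref{classif}}\label{ldp}

In this section $X$ is as in Theorem \ref{classif}. Thus $Y$ is rational, the coefficients of $\Delta$ are less than $1$, and $\Supp\Delta$ is the union of the T-chains. We begin with some arithmetic of these chains.

\begin{lem}\label{Tchain}
Let $[b_1,\ldots,b_r]$ be a T-chain of index $n$, with log discrepancies $A_1,\ldots,A_r$. Put $A_0=A_{r+1}=1$.
\begin{enumerate}
\item[(i)] We have $b_iA_i=A_{i-1}+A_{i+1}$, $nA_i\in\mathbb{Z}$ and $A_1+A_r=1$. The denominator of $A_1$ is exactly $n$.
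\item[(ii)] If $n=2$, the chain is $[4]$ or $[3,2,\ldots,2,3]$, and $A_1=\cdots=A_r=1/2$. If $n\ge3$ and $b_i\ge3$, then $A_i<1/2$.
\item[(iii)] If $A_2=1/3$, $A_1<1/2$ and $A_1\ne1/3$, then $A_1=4/9$ or the chain is $[8,2,2,2,2]$.
\end{enumerate}
\end{lem}

\begin{proof}
The recurrence is the adjunction formula, and it determines the $A_i$. Write $[b_1,\ldots,b_r]=kn^2/(kna-1)$ as a continued fraction. Then $A_1=a/n$, and $nA_i\in\mathbb{Z}$ because $nK$ is Cartier at the point.

By \cite[Proposition 3.11]{KSB}, every T-chain comes from $[4]$ or $[3,2,\ldots,2,3]$ by repeating the operation
\[
[b_1,\ldots,b_r]\mapsto[2,b_1,\ldots,b_{r-1},b_r+1]
\]
and its mirror image. On the initial chains all $A_i$ equal $1/2$. Given $A_1+A_r=1$, the recurrence shows that the new log discrepancies are
\[
\frac1{1+A_r}\,(1,A_1,\ldots,A_r).
\]
The new end values again have sum $1$, all old values decrease, and the last one is less than $1/2$. Induction proves (i) and (ii).

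In (iii) we have $b_1A_1=4/3$, so $b_1\ne2,4$. If $b_1=3$, then $A_1=4/9$. Let $b_1\ge5$. Then $(b_1-1)A_1>1$, that is, $(b_1-1)a\ge n+1$. Since $b_1=\lceil kn^2/(kna-1)\rceil$, we have $(b_1-1)(kna-1)<kn^2$, and hence
\[
b_1-1>kn\bigl((b_1-1)a-n\bigr)\ge kn .
\]
Now $4n=3ab_1>3akn$ forces $a=k=1$. So $b_1=n+2$, and $4n=3(n+2)$ gives $n=6$.
\end{proof}

\begin{lem}\label{cycle}
Suppose that $d\in\{2,3\}$ and that case {\rm (B)} holds. Let $Y_0$ be the minimal resolution of the image of $Y$, so that $Y_0$ is $\mathbb{P}^2$, $\mathbb{P}^1\times\mathbb{P}^1$ or $\mathbb{F}_2$. Let $Z_0$ be the push-forward of $Z$ to $Y_0$, and take $M$ general. Then $M+Z_0$ is a cycle, and $(Y,M+Z)$ is obtained from it by corner and interior blow-ups. One of the following holds.
\begin{enumerate}
\item[(i)] $Z_0$ is irreducible, and $Z=\Supp\Delta=[4]$.
\item[(ii)] $Z$ is a chain whose ends $\ell_1,\ell_2$ satisfy $M\cdot\ell_i=1$. Read from $\ell_1$ to $\ell_2$, it consists of T-chains $C_1,\ldots,C_s$ joined by single $(-1)$-curves. If $\alpha_i$ is the log discrepancy of the last curve of $C_i$, then
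\begin{equation}\label{monotone}
1-A(\ell_1)=\alpha_1>\alpha_2>\cdots>\alpha_s=A(\ell_2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $Z\cdot M=2$ and $\Delta\cdot M=d+1-L\cdot M\ge1$. So the components of $Z$ which meet $M$ have multiplicity $1$ and lie in $\Supp\Delta$. Since $Z_0\sim-K_{Y_0}-M$, it follows that $Z_0$ is a smooth curve, or two distinct lines $\ell_1+\ell_2$ on $\mathbb{P}^2$ or $\mathbb{P}^1\times\mathbb{P}^1$, or $\ell_1+S+\ell_2$ on $\mathbb{F}_2$, where $\ell_1,\ell_2$ are distinct fibres and $S$ is the negative section.

The divisor $M+Z$ is anticanonical and effective. Hence each successive centre of $Y\to Y_0$ lies on the cycle. No centre lies on $M$. If $Z_0$ is irreducible, this gives (i).

Otherwise $Z$ is a chain, and $Z-\ell_1-\ell_2$ is negative definite because it is orthogonal to $M$. A component $G$ of $Z$ outside $\Supp\Delta$ satisfies
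\[
0\le L\cdot G=G^2+2-\Delta\cdot G .
\]
So it is a $(-1)$-curve or a $(-2)$-curve, and it is a $(-1)$-curve if it meets $\Delta$. A chain $[1,2,\ldots,2,1]$ or $[1,1]$ is not negative definite. Therefore consecutive T-chains are joined by a single $(-1)$-curve $G$. This curve is not $\nu$-exceptional, and $0<L\cdot G=\alpha_i-\alpha_{i+1}$ by Lemma \ref{Tchain}\,(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classif}]
\noindent(I) Let $d=3$. By Corollary \ref{gtone} we are in case (B). By Theorem \ref{main}\,(ii) and Lemma \ref{sections}, equality holds if and only if $A(G_F)\ge1/2$ for the rulings $F$ of $Y_0$. This is true if all indices are at most $2$. It is also true for $W_4$, where $G_F=S$ and $A(S)=1/2$.

Conversely, assume equality. We may suppose that Lemma \ref{cycle}\,(ii) holds. If $Y_0=\mathbb{P}^1\times\mathbb{P}^1$, the curves $G_F$ are $\ell_1$ and $\ell_2$. Then (\ref{monotone}) gives $s=1$ and $\alpha_1=1/2$, so the index is $2$.

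Let $Y_0=\mathbb{F}_2$. Then $G_F=S$, so $A(S)\ge1/2$. Since $S^2\le-2$ on $Y$, the curve $S$ lies in a T-chain. Suppose that $S^2\le-3$. By Lemma \ref{Tchain}\,(ii), $S$ is an end of a chain of index $2$. So either $S^2=-3$ and $S$ meets one joining $(-1)$-curve, or $S^2=-4$ and it meets two. In both cases each such $(-1)$-curve is the exceptional curve of the first blow-up of $S\cap\ell_i$, and so it still meets $\ell_i$. Then $\ell_i$ is a T-chain by itself. We have found two chains of index $2$, contrary to (\ref{monotone}).

Hence $S^2=-2$ and no centre lies on $S$. So $Z$ is a single T-chain $[b,2,b']$. Up to reversal, the T-chains of length three are $[3,2,3]$, $[2,3,4]$, $[2,5,3]$ and $[2,2,6]$. Thus the index is $2$, or $X$ is of type $W_4$.

\medskip

\noindent(II) Let $d=2$. In case (P) the Seshadri constant is at most $1$ by (\ref{pencilone}). So assume case (B). By Theorem \ref{main}\,(iii), equality holds if and only if $A(G_F)\ge1/3$ for the pencils of lines $F$ considered there. This is true in (a). In (b), the curve $G_F$ is $G_1$ or $\ell_1$, and $A(G_1)=1/3$, $A(\ell_1)\ge1/2$. So it is true in (b) as well.

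Conversely, assume that $\varepsilon_{\gen}(L)=4/3$ and that some point has index at least $4$. Then Lemma \ref{cycle}\,(ii) holds. Put
\[
\beta:=A(\ell_1),\qquad\alpha:=A(\ell_2),\qquad e:=L\cdot M=1+\alpha+\beta .
\]
We use $\ell_1,\ell_2$ also for the equations of the two lines. By (\ref{contains}), the sections of $-2K_Y$ are sextics divisible by $\ell_1\ell_2$, and they are divisible by $\ell_i^2$ if $A(\ell_i)<1/2$. They form a space of dimension at least $7$, so $\alpha$ and $\beta$ are not both less than $1/2$. By (\ref{monotone}) we have $\alpha+\beta\le1$, and $\alpha=\beta=1/2$ would leave only index $2$. So we may assume that
\[
\beta\ge\tfrac12>\alpha .
\]

For a point $p$ of $\mathbb{P}^2$ or an infinitely near point, put $m(p):=L\cdot E_p$, computed on any model that dominates $Y$ and on which $p$ has been blown up. Since $L$ is nef, $m$ does not increase on passing to an infinitely near point. Moreover $m(p)>0$ exactly when $\rho$ blows up $p$, because $L$ is positive on every $(-1)$-curve of $Y$. An interior blow-up on $G$ has $m(p)=A(G)$. A corner blow-up at $G'\cap G''$ with new curve $G$ has
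\begin{equation}\label{cornerweight}
m(p)=A(G')+A(G'')-A(G).
\end{equation}

\begin{claim}\label{three}
There is a subscheme of $\ell_1$ of length $3$ whose points $p_1,p_2,p_3$, possibly infinitely near, are blown up by $\rho$ and satisfy $m(p_i)=e-4/3$. Let $Y_1$ be the blow-up of $\mathbb{P}^2$ at these points. If $R$ is the pull-back to $Y$ of the strict transform of $\ell_1$ on $Y_1$, then $R\le2(Z-\Delta)$.
\end{claim}

\begin{proof}[Proof of Claim]
The divisors in $2Z+|2M|$ correspond to the sextics $\ell_1^2\ell_2^2q$, with $q$ any quadratic form. There is a further section $\ell_1\ell_2^2f$, where $f$ is a cubic not divisible by $\ell_1$. Take the subscheme $\{\ell_1=f=0\}$. On $Y_1$, the cubics $f$ and $\ell_1q$ generate a free system of class $N=3M-\sum E_{p_i}$.

Work on a common resolution of $Y$ and $Y_1$. There our subsystem of $|{-}2K_Y|$ has moving part of class $N$ and fixed part $2Z-R$. By (\ref{contains}) we get $2Z-R\ge2\Delta$, and hence
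\[
3e-\sum m(p_i)=L\cdot N\le2L^2=4 .
\]
The lines through a point $p\in\mathbb{P}^2$ have degree $e-m(p)\ge\varepsilon_{\gen}(L)=4/3$. So $m(p_i)\le e-4/3$ for each $i$, and all three are equalities. The Hodge index theorem gives $e\ge\sqrt2>4/3$. Thus $\rho$ blows up each $p_i$.
\end{proof}

Let $t$ be the length of this subscheme at $\ell_1\cap\ell_2$. Put $G_0=\ell_2$, and let $G_1,\ldots,G_t$ be the curves of the corresponding corner blow-ups. By (\ref{cornerweight}) and Claim \ref{three},
\begin{equation}\label{Gj}
A(G_j)=\alpha+j\left(\tfrac13-\alpha\right)\qquad(0\le j\le t).
\end{equation}
Call a component of $Z$ {\em early} if it comes strictly before $G_t$, reading from $\ell_1$. The early components lie in $\Supp R$, so
\begin{equation}\label{early}
1\le\mult_GR\le2A(G)\qquad\text{for every early component }G .
\end{equation}

\begin{claim}
We have $\alpha\ne1/3$ and $t=3$.
\end{claim}

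\begin{proof}[Proof of Claim]
Suppose that $\alpha=1/3$. Then $A(G_t)=1/3$, and all $\alpha_i$ lie in $[1/3,1/2]$. Let $C_i$ be the first chain of index at least $4$, so that $1/3<\alpha_i<1/2$. By Lemma \ref{Tchain}, its first curve is a $(-2)$-curve with $A=1-\alpha_i>1/2$, and its second curve has $A=1-2\alpha_i<1/3$. All components before $C_i$ have $A\in\{1/2,1\}$. Hence $G_t$ comes after the second curve of $C_i$, which is therefore early. This contradicts (\ref{early}).

If $t<3$, some $p_i$ is an interior centre on $\ell_1$. Then $\beta=e-4/3$, that is, $\alpha=1/3$. So $t=3$.
\end{proof}

Number the points so that $G_j$ comes from $p_j$. The number $L\cdot G_j\ge0$ is $m(p_j)$ minus the sum of $m(p)$ over the centres $p$ on $G_j$. For $j=1,2$ we have $m(p_j)=m(p_{j+1})$, so $p_{j+1}$ is the only centre on $G_j$. Hence $G_3,G_2,G_1,G_0$ are the last four curves of $Z$. They have $A<1$ by (\ref{Gj}), so they lie in $C_s$.

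Since $A(G_1)=1/3$, Lemma \ref{Tchain}\,(iii) applies to $C_s$ read backwards. Either $C_s=[2,2,2,2,8]$, or $\alpha=4/9$. In the second case the first two curves of $C_s$ have $A=5/9$ and $A=1/9$. The second curve is not early by (\ref{early}), so it is $G_3$ by (\ref{Gj}). The recurrence gives $C_s=[2,7,2,2,3]$.

Every other T-chain is early, so it has index $2$ by (\ref{early}) and Lemma \ref{Tchain}\,(i). By (\ref{monotone}) there is at most one such chain. If there is none, then $\ell_1$ meets $G_3$ and there are no further corner blow-ups.

Suppose that there is one, of length $k$. By (\ref{early}), every early component with $A<1$ has multiplicity $1$ in $R$. Among the curves obtained by corner blow-ups over the point $\ell_1\cap G_3\in Y_1$, those of multiplicity $1$ are exactly the curves $H_1,H_2,\ldots$ of Remark \ref{special}. Each of these, except the one meeting $G_3$, has self-intersection at most $-2$. Hence the early components are $H_0,\ldots,H_k$ together with the joining $(-1)$-curve, which comes from $H_{k-1}\cap H_k$.

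In both cases the self-intersections determine the number of interior blow-ups on each component. These are the numbers in Remark \ref{special}, so $X$ is of type $W_6(k)$ or $W_9(k)$. The bound on $k$ says that the number on $G_3$ is nonnegative.

\medskip

\noindent(III) Let $d=1$ and assume that $\varepsilon_{\gen}(L)=1$. By Lemma \ref{structure} we are in case (P), so $L\cdot F=1$. From $1=L^2=hL\cdot F+L\cdot Z$ we get $h=1$, and $Z$ is $\nu$-exceptional.

Let $Z_1$ be a connected component of $Z$, with its multiplicities. The singularities of $X$ are rational, so $h^1(\mathcal{O}_{Z_1})=0$ and
\[
F\cdot Z_1=-(K_Y+Z_1)\cdot Z_1=2\chi(\mathcal{O}_{Z_1})\ge2 .
\]
As $F\cdot Z=2$, the divisor $Z$ is connected. Hence its support is a single T-chain $C=G_1+\cdots+G_r$. Since $\Delta\cdot F=1$, we have $C\cdot F=2$. Thus $Z':=Z-C$ is effective and $Z'\cdot F=0$.

Let $v_i\le2$ be the number of neighbours of $G_i$ in $C$. Adjunction gives
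\[
Z'\cdot G_i=-(K_Y+C+F)\cdot G_i=2-v_i-F\cdot G_i .
\]
This is nonnegative for each component of $Z'$, so $Z'=0$ by negative definiteness. Therefore $F\cdot G_i=2-v_i$ for all $i$, which means that $F+C$ is a cycle.

Conversely, let $F+G_1+\cdots+G_r$ be such a cycle, and put $D:=F+\sum A(G_i)G_i$. By Lemma \ref{Tchain}\,(i) we have $D\cdot G_i=0$ and $D^2=D\cdot F=1$. Also
\[
L\cdot D=L\cdot F\le2-(1-A(G_1))-(1-A(G_r))=1 .
\]
The Hodge index theorem gives $D\equiv L$. Lemma \ref{bezout} at a general point of $F$ now yields $\varepsilon_{\gen}(L)\ge1$, and equality holds by Lemma \ref{sections}.

\medskip

The assertion about the indices follows from (I), (II) and the examples in Remark \ref{special}.
\end{proof}

\end{document}
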